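\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conv}[theorem]{Convention}
\numberwithin{equation}{section}

\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}

\title[Smooth quotients in arbitrary characteristic]{Smooth quotients of abelian varieties by finite groups in arbitrary characteristic}
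\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group $G$ act without translations on an abelian variety $A$ over an algebraically closed field, with $A/G$ smooth. We prove that the elements of $G$ having a fixed point have a common one, and that $A/G$ is a bundle of products of projective spaces over an \'etale quotient of an abelian variety. This extends theorems of Auffarth and Lucchini Arteche from the complex numbers to every characteristic, with no condition on the order of $G$. We also list all the actions with quotient $\PP^n$. The proofs use no classification of complex or quaternionic reflection groups.

Finally, we show that the Galois hypothesis cannot be replaced by separability: in characteristic two, every smooth quadric of odd dimension is a finite separable image of an abelian variety.
\end{abstract}

\maketitle

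\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\geq0$, let $A$ be an abelian variety over $k$, and let $G$ be a finite group of automorphisms of the variety $A$. When is $A/G$ smooth? Over $\mathbb C$, the actions that fix the origin were classified in \cite{AL1,ALQ}. Auffarth and Lucchini Arteche then proved in \cite{AL2}, also for complex tori, a fixed-point theorem which reduces the general question to that case and to free actions. The purpose of this article is to remove the hypothesis on the ground field.

After dividing by the translations in $G$, we may assume that there are none. We write $g_\lin(x)=g(x)-g(0)$ for the linear part of $g$. Our main result is the following, in which $p$ is allowed to divide $|G|$ (cf.~Section \ref{sec higher}).

\begin{theorem}\label{thm fixed}
Let $G$ act faithfully and without translations on $A$, with $A/G$ smooth. Let $F\trianglelefteq G$ be generated by the elements that have a fixed point. Then:
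\begin{enumerate}
\item $A/F$ is smooth and $G/F$ acts freely on it;
\item some point of $A$ is fixed by all of $F$.
\end{enumerate}
\end{theorem}

Call the pair $(A,G)$ \emph{irreducible} if $G=F\neq1$ and the linear parts preserve no abelian subvariety other than $0$ and $A$. The next two results describe the quotient (cf.~Section \ref{sec structure}).

\begin{proposition}\label{prop product}
In the setting of Theorem \ref{thm fixed}, let $P=\sum_{g\in F}\im(1-g_\lin)$. Then $P$ is $F$-stable and $(P,F)$ is a direct product of irreducible pairs $(A_i,F_i)$ with $A_i/F_i\simeq\PP^{n_i}$.
\end{proposition}

\begin{theorem}\label{thm fibration}
In the same setting, $G/F$ acts freely on $Z=A/P$. The morphism $A/G\to M:=Z/(G/F)$ is smooth with fibers $\prod_i\PP^{n_i}$, and its pullback to $Z$ is $A/F\to Z$. It becomes a product over a finite flat cover of $M$ by an abelian variety.
\end{theorem}

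We deduce the fixed point from a classification of the factors. Isomorphisms of pairs are allowed to move the origin.

\begin{theorem}\label{thm class}
Let $G$ act faithfully and without translations on $A$, with $\dim A=n\geq1$. The following are equivalent:
\begin{enumerate}
\item $A/G$ is smooth and $(A,G)$ is irreducible;
\item $A/G\simeq\PP^n$;
\item there is an elliptic curve $E$ such that $(A,G)$ is isomorphic to one of these pairs:
\begin{itemize}
\item[(a)] $E^n$ with $K^n\rtimes S_n$, where $K\neq1$ is any group of automorphisms of $(E,0)$;
\item[(b)] $\{x\in E^{n+1}\mid\sum x_j=0\}$ with $S_{n+1}$, where $n\geq2$;
\item[(c)] $E^2$ with the group of order $16$ generated by
\[
i,\qquad r_1=\begin{pmatrix}-1&1+i\\0&1\end{pmatrix},\qquad r_2=\begin{pmatrix}1&0\\1-i&-1\end{pmatrix},
\]
where $p\neq2$ and $i$ is an automorphism of order $4$ of $(E,0)$.
\end{itemize}
\end{enumerate}
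\end{theorem}

Compared with the complex list, $K$ may be non-abelian when $p=2,3$, and type (c) disappears when $p=2$.

The proof in \cite{AL2} combines the Chevalley--Shephard--Todd theorem with Griffeth's theorem that a complex reflection group has an element lying in no proper reflection subgroup. Neither tool is available here. The quotient by a wild group generated by reflections may be singular. Also, supersingular varieties carry quaternionic reflection groups, for which Griffeth's statement already fails for $Q_8$ in rank one. We proceed in the opposite order. We first identify the quotient with $\PP^n$ by Mori's theorem, and then recover the group from the equality $K_{\PP^n}=\OO(-n-1)$. The idea of pulling back rational curves in order to apply Mori's theorem comes from Lazarsfeld \cite{Laz} and, for abelian varieties, from Debarre \cite{Deb} and Hwang and Mok \cite{HM}.

The closest work in positive characteristic is that of Rains \cite{Rains}, from which we take the notion of root curve. He considers reflection groups satisfying an additional crystallographic condition. Starting from the classifications of complex and quaternionic reflection groups, he shows case by case, partly by computer, that the irreducible ones have weighted projective quotients, with five exceptions. His tables of weights therefore overlap with Theorem \ref{thm class} for such groups, several of which have no fixed point. Our only hypothesis is smoothness, and we do not use these results.

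Over $\mathbb C$, the shape of the quotient does not depend on the group: by \cite{HM} and Demailly, Hwang and Peternell \cite{DHP}, every smooth finite image of an abelian variety is \'etale covered by a product of an abelian variety and projective spaces. One would like to extend Theorem \ref{thm fibration} in the same way to all finite separable morphisms. This is impossible.

\begin{theorem}\label{thm quadric}
Let $p=2$, let $E$ be the supersingular elliptic curve and let $n\geq3$ be odd. There is a finite separable morphism from $E^n$ onto the smooth quadric of dimension $n$.
\end{theorem}

We do not settle the non-Galois question for odd $p$. Theorem \ref{thm quadric} is proved in Section \ref{sec examples}, where we also show, for every $p>0$, that the cover in Theorem \ref{thm fibration} cannot always be taken \'etale.

\section{Notations and Preliminaries}\label{sec prelim}

\begin{conv}
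In a \emph{pair} $(A,G)$, the action is faithful and without translations. The pair is \emph{smooth} if $Y=A/G$ is smooth, and $f:A\to Y$ denotes the quotient map. When $g\in G$ is applied to abelian subvarieties or used as an endomorphism, we mean $g_\lin$.
\end{conv}

Let $\Lin(A)$ be the automorphism group of $(A,0)$. For an elliptic curve $E$, a nontrivial subgroup of $\Lin(E)$ is cyclic of order $2,3,4,6$, or is $Q_8$ or $\mathrm{SL}_2(\mathbb F_3)$ with $p=2$, or is $\Z/3\rtimes\Z/4$ with $p=3$. If $\zeta$ has order $2,3,4,6$, then $\deg(1-\zeta)=4,3,2,1$ respectively. If $p=2$ and there is an element of order $4$, or $p=3$ and there is one of order $3$, then $E$ is supersingular. See \cite[Appendix A]{Sil}.

Fix a $G$-invariant polarization, and let $B^\perp$ be the complement of an abelian subvariety $B$. Put
\[
G_B=\{g\in G\mid g(x)-x\in B\text{ for all }x\in A\}.
\]
The elements of $G_B$ commute with translations by $B^\perp$. Conversely, an element that fixes a translate of $B^\perp$ pointwise belongs to $G_B$.

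An elliptic curve $E\subset A$ is a \emph{root} if $G_E\neq1$. The nontrivial elements of $G_E$ are the \emph{reflections} with root $E$, and $G_E$ embeds in $\Lin(E)$. For such a reflection $r$, the fixed scheme $\fix(r)$ is a fiber of the surjection $A\to E$, $x\mapsto x-r(x)$. It is a divisor whose components, the \emph{mirrors} of $E$, are translates of $E^\perp$. Every nontrivial element fixing a divisor pointwise arises in this way. Note that
\begin{equation}\label{eq stable}
r_\lin(B)=B\quad\Longleftrightarrow\quad E\subset B\ \text{ or }\ B\subset E^\perp.
\end{equation}

For $H\leq G$, the map $A/H\to Y$ is \'etale at the image of $x$ if $H$ contains the stabilizer $G_x$. In particular, $A/G_E\to Y$ is \'etale at the image of a general point of a mirror of $E$. If $Y$ is smooth, purity of the branch locus shows that each $G_x$ is generated by the reflections it contains. The converse holds when $p\nmid|G|$; see \cite{Serre} for both facts.

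Thus, for a smooth pair, $F$ is generated by the reflections and $P$ is the sum of the roots. By \eqref{eq stable}, a smooth pair is irreducible exactly when $G=F\neq1$, $A=P$, and the roots cannot be divided into two nonempty, mutually orthogonal sets.

Let $W_B\leq G_B$ be generated by the reflections whose root lies in $B$. The following lemma is in the spirit of \cite[Lem.~2.6]{AL1} and of Lehrer's proof of Steinberg's theorem \cite{Lehrer}.

\begin{lemma}\label{lem sub}
Let $(A,G)$ be smooth and let $B$ be an abelian subvariety. Then $A/W_B\to A/B$ is smooth, and its pullback by $B^\perp\to A/B$ is $B^\perp\times(B/W_B)$. In particular, $(B,W_B)$ is a smooth pair. Its roots are the roots of $G$ contained in $B$, with the same groups $G_E$.
\end{lemma}

\begin{proof}
Let $x\in A$ and let $y$ be general in $x+B^\perp$. Then $G_y$ fixes $x+B^\perp$ pointwise and is generated by reflections, so $G_y\subset W_B$. Hence $A/W_B$ is smooth at the image of $y$. Translating by $x-y$, we see that it is smooth at the image of $x$.

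The smooth morphism $A\to A/B$ factors through $A/W_B$, so $A/W_B\to A/B$ has surjective differential everywhere. The pullback of $A\to A/B$ to $B^\perp$ is $B^\perp\times B$, with $W_B$ acting on the second factor, and invariants commute with flat base change. The last assertion holds because $W_B$ commutes with translations by $B^\perp$.
\end{proof}

\begin{lemma}\label{lem n roots}
Let $n=\dim A$, and let $E_1,\dots,E_n$ be roots generating $A$.
\begin{enumerate}
\item If $r_i$ is a reflection with root $E_i$, then $1-r_1\cdots r_n$ is an isogeny.
\item The groups $G_{E_1},\dots,G_{E_n}$ have a common fixed point.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell\neq p$. If $r_1\cdots r_n$ fixes $v\in V_\ell A=\bigoplus V_\ell E_i$, then $\sum_i(r_i-1)r_{i+1}\cdots r_nv=0$, and the $i$-th term lies in $V_\ell E_i$. So all the terms vanish and every $r_i$ fixes $v$. As $\bigcap E_i^\perp$ is finite, $v=0$. This proves (1).

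Each $G_E$ fixes a point of $E$. This is clear if $G_E$ is cyclic. Otherwise $E$ is supersingular and $G_E$ has a normal subgroup of order $p$, whose fixed point on $E$ is unique. Thus $G_{E_i}$ fixes a translate of $E_i^\perp$ pointwise. These translates meet, since $A\to\prod A/E_i^\perp$ is surjective.
\end{proof}

We use Mori's theorem in the following form, valid in every characteristic.

\begin{theorem}[{\cite{Mori}, \cite[Thm.~V.3.2]{Kollar}}]\label{thm mori}
Let $Y$ be a smooth projective variety of dimension $n$ with $-K_Y$ ample. Suppose that there is $y\in Y$ such that $\varphi^*T_Y$ is ample for every nonconstant $\varphi:\PP^1\to Y$ passing through $y$. Then $Y\simeq\PP^n$.
\end{theorem}

\section{Proofs of Proposition \ref{prop product} and Theorem \ref{thm fibration}}\label{sec structure}

The first step excludes inseparability among the roots.

\begin{lemma}\label{lem lie}
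Let $(A,G)$ be smooth, with $G=F$ and $A=P$. Then the lines $\Lie(E)$, for $E$ a root, span $\Lie(A)$.
\end{lemma}

\begin{proof}
Otherwise some $0\neq\omega\in H^0(A,\Omega^1_A)$ vanishes on all these lines. For each root $E$, the form $\omega$ comes from $A/E$, hence from $A/G_E$. So it is $G$-invariant and descends to a form $\eta$ on the complement of the branch locus. As $A/G_E\to Y$ is \'etale at the generic points of the images of the mirrors of $E$, the form $\eta$ is regular in codimension one, hence on $Y$. Since $f^*\eta=\omega$ vanishes nowhere, neither does $\eta$. Thus the top Chern number of $Y$ is zero. But this number is the $\ell$-adic Euler characteristic
\[
\sum_j(-1)^j\dim H^j(A,\Q_\ell)^G=\frac1{|G|}\sum_{g\in G}\deg(1-g_\lin),
\]
which is positive by Lemma \ref{lem n roots}(1).
\end{proof}

\begin{proposition}\label{prop Pn}
If $(A,G)$ is smooth and irreducible, then $Y\simeq\PP^n$.
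\end{proposition}

\begin{proof}
The ramification divisor $R\sim-f^*K_Y$ is a positive combination of all the mirrors. It is ample because $A\to\prod_EA/E^\perp$ is finite. So $-K_Y$ is ample.

Take $y$ outside the branch locus and a nonconstant $\varphi:\PP^1\to Y$ through $y$. Suppose that $\varphi^*T_Y$ is not ample, so that there is $0\neq\eta\in H^0(\PP^1,\varphi^*\Omega^1_Y)$. Let $C$ be a connected component of $(\PP^1\times_YA)_{\mathrm{red}}$, with projection $u:C\to A$. As $f$ is flat, every irreducible component of $C$ dominates $\PP^1$.

We claim that $u(C)$ meets $\fix(r)$ for every reflection $r$. Let $B\neq0$ be the smallest abelian subvariety a translate of which contains $u(C)$. Suppose that the root $E$ of $r$ is not orthogonal to $B$. Then $x\mapsto x-r(x)$ maps $u(C)$ onto $E$, so $u(C)$ meets $\fix(r)$. Hence $r$ fixes a point of $C$, preserves $C$, and therefore $r_\lin(B)=B$. By \eqref{eq stable}, $E\subset B$. So each root either lies in $B$ or is orthogonal to it. Irreducibility gives $B=A$, and the claim follows.

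The differential of $f$ sends $\eta$ to a section of the trivial bundle $u^*\Omega^1_A$. Since $C$ is connected and reduced, this section is a constant form $\omega\in H^0(A,\Omega^1_A)$. It is nonzero because $f$ is \'etale at the generic points of $u(C)$.

Let $r$ be a reflection with root $E$, and take $x\in u(C)\cap\fix(r)$. The restriction of $f$ to $x+E$ factors through $(x+E)/\langle r\rangle$, so $df_x$ kills $\Lie(E)$. Hence $\omega$ vanishes on $\Lie(E)$. This holds for every root and contradicts Lemma \ref{lem lie}. We conclude by Theorem \ref{thm mori}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop product}]
We have $F=W_P$, so by Lemma \ref{lem sub} we may assume $(A,G)=(P,F)$. Divide the roots into the connected components of the graph of non-orthogonality. Let $A_i$ be the sum of the roots in the $i$-th component, and put $F_i=W_{A_i}$. By Lemma \ref{lem sub} and Proposition \ref{prop Pn}, $(A_i,F_i)$ is irreducible with quotient $\PP^{n_i}$.

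Since $F_i$ commutes with translations by $A_j$ for $j\neq i$, we have $F=\prod F_i$, and the isogeny $\prod A_i\to A$ is equivariant. Its kernel $\Delta$ is \'etale by Lemma \ref{lem lie}.

We finish as in \cite[Thm.~2.7]{AL1}. If $a=(a_i)\in\Delta$, then $a_i\in A_i^\perp$, so translation by $a_i$ commutes with $F_i$. It induces an automorphism of $\PP^{n_i}$, which is nontrivial if $a_i\neq0$. We have $Y=(\prod\PP^{n_i})/\Delta$. A nonzero $a\in\Delta$ has at least two nonzero coordinates, so its fixed locus is nonempty and of codimension at least two. This contradicts purity, so $\Delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm fixed}(1) and Theorem \ref{thm fibration}]
If $gF$ fixes a point of $A/F$, then some element of $gF$ fixes a point of $A$, so $g\in F$. Thus $A/F\to A/G$ is \'etale, which gives Theorem \ref{thm fixed}(1).

As $G$ permutes the roots, it acts on $Z=A/P$, and $F$ acts trivially there. By Lemma \ref{lem sub} and Proposition \ref{prop product}, $A/F\to Z$ is smooth with fibers $\prod\PP^{n_i}$, and it becomes a product over $P^\perp$.

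An automorphism of $\prod\PP^{n_i}$ permutes the factors and acts projectively on them, so it has a fixed point. As in \cite{AL2}, it follows that an element of $G/F$ fixing a point of $Z$ fixes a point of $A/F$, and is trivial. Therefore $A/F=(A/G)\times_MZ$, and the theorem follows.
\end{proof}

\section{The degrees of the roots}\label{sec degrees}

In Sections \ref{sec degrees}--\ref{sec higher}, $(A,G)$ is a smooth irreducible pair of dimension $n$, except where we state otherwise. We polarize $A$ by $L=f^*\OO(1)$, so that $L^n=|G|$. For a root $E$, put $e_E=|G_E|$. Since $f|_E$ factors through $E/G_E\simeq\PP^1$, we have
\[
L\cdot E=e_Ed_E
\]
for a positive integer $d_E$, the \emph{degree} of $E$. Both $e_E$ and $d_E$ are constant on $G$-orbits.

Non-orthogonal roots are isogenous, so $A$ is isogenous to $E_0^n$ for an elliptic curve $E_0$. Embed $\End(E_0)$ in the real quaternions $\HH$ and put $V=\Hom(E_0,A)\otimes_{\End(E_0)}\HH\simeq\HH^n$. A rational divisor class $D$ is determined, up to numerical equivalence, by a Hermitian form on $V$ whose value on $v\in\Hom(E_0,A)$ is $\deg v^*D$; see \cite[\S21]{Mum}. The form $h$ of $L$ is positive definite, and $G$ acts faithfully and unitarily on $V$.

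An elliptic curve $E\subset A$ gives a line in $V$, with orthogonal projection $\pi_E$. Let $c(E,E')$ be the squared cosine of the angle between two such lines. The class $\theta_E=E^\perp/(E\cdot E^\perp)$ has form $h(\pi_E\,\cdot\,,\pi_E\,\cdot\,)/(L\cdot E)$, so
\begin{equation}\label{eq theta}
\theta_E\cdot E'=c(E,E')\,\frac{L\cdot E'}{L\cdot E}.
\end{equation}
In particular $c(E,E')\in\Q$. A divisor $D$ supported on translates of $E^\perp$ satisfies $D\equiv(D\cdot E)\theta_E$.

\begin{lemma}\label{lem sum}
We have $\sum_E\pi_E/d_E=\frac{n+1}2\,\mathrm{id}$, the sum being over all roots. Consequently, for every root $E$,
\begin{equation}\label{eq traces}
\sum_{E'}\frac1{d_{E'}}=\frac{n(n+1)}2,\qquad\sum_{E'}\frac{c(E,E')}{d_{E'}}=\frac{n+1}2.
\end{equation}
Moreover, $\sum_{E\in O}\pi_E=\frac{|O|}n\,\mathrm{id}$ for every orbit $O$ of roots. In particular $O$ generates $A$.
\end{lemma}

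\begin{proof}
The part $R_E$ of $R$ supported on the mirrors of $E$ is the ramification divisor of $A\to A/G_E$. By Lemma \ref{lem sub}, this is a morphism of smooth $A/E$-schemes, equal to $E\to\PP^1$ over the origin. The Hurwitz formula, which allows wild ramification, gives $R_E\cdot E=2e_E$. Hence
\[
(n+1)L\equiv R\equiv\sum_E2e_E\theta_E,
\]
which is the first assertion. Taking the trace, or evaluating on the line of $E$, gives \eqref{eq traces}. Finally, a $G$-invariant class has a multiple coming from $\PP^n$, so $\sum_{E\in O}\theta_E$ is proportional to $L$.
\end{proof}

Let us check that the pairs of Theorem \ref{thm class}(3) are smooth; they are visibly irreducible.

In type (a), the quotient is $\mathrm{Sym}^n(E/K)=\PP^n$. For $n=2$ the roots are the two \emph{axes}, with $e=|K|$ and $d=1$, and the graphs of the elements of $-K$, with $e=2$ and $d=|K|$. The graphs are permuted transitively by the group of an axis, and $c=1/2$ between an axis and a graph.

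In type (b), apply Lemma \ref{lem sub} to $E^{n+1}$, whose quotient $\mathrm{Sym}^{n+1}E$ is smooth. There are $n(n+1)/2$ roots, so all have $d=1$ by \eqref{eq traces}.

In type (c), the reflections are $\pm r_1,\pm r_2,\pm r_3$, where $r_3=ir_1r_2$. Every other nontrivial element is $-1$ or has square $-1$. So only stabilizers of $2$-torsion points need to be checked. Here $E[2]\simeq\Z[i]/2$. Points killed by $1+i$ are fixed by $G$. Points congruent to $(1,0)$, $(0,1)$, $(1,1)$ modulo $1+i$ have stabilizers $\langle r_j,-r_j\rangle$ with $j=1,2,3$ respectively. As $p\neq2$, the quotient is smooth.

\begin{lemma}\label{lem type b}
Let $n\geq2$, and suppose that $G$ is generated by reflections $s_1,\dots,s_n$ whose roots $E_i$ have $e=2$ and $d=1$. Suppose that $c(E_i,E_j)$ is $1/4$ for $|i-j|=1$ and $0$ for $|i-j|>1$. Then $(A,G)$ is of type \textup{(b)}.
\end{lemma}

\begin{proof}
The sum of the $E_i$ is stable, hence equal to $A$. By Lemma \ref{lem n roots} we may assume that $G$ fixes the origin. The maps $s_{i+1}-1:E_i\to E_{i+1}$ and $s_i-1:E_{i+1}\to E_i$ are mutually inverse, since their composite is multiplication by $4c=1$. Use them to identify all the $E_i$ with one curve $E$. Then $E^n\to A$ is an equivariant isogeny from the pair of type (b), written in the basis of simple roots. The induced map $\PP^n\to\PP^n$ is linear, because $E_1$ has degree $1$ in both pairs. So the isogeny has degree $1$.
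\end{proof}

\section{The classification in dimension two}\label{sec surfaces}

In this section $n=2$. For an orbit $O$ of roots with invariants $e$ and $d$, define its \emph{weight} to be $w=|O|/d$. By \eqref{eq traces}, the weights add up to $3$. Put
\[
\nu=4,\ 3,\ 2,\ 1\quad\text{for}\quad e=2,\quad e=3,\quad e\in\{4,8\},\quad e\in\{6,12,24\}.
\]
For $E\in O$, choose $r_E\in G_E$ of order $2,3,4,6$ respectively. Then $\fix(r_E)\equiv\nu\theta_E$.

\begin{lemma}\label{lem pairs}
Let $E\neq E'$ be roots, with $t=E\cdot E'$ and $c=c(E,E')$. Then
\[
t\,|G|=2(L\cdot E)(L\cdot E')(1-c).
\]
If they lie in the same orbit, then $j=\nu(1-c)$ is an integer in $[1,\nu]$ and
\begin{equation}\label{eq order}
t\,|G|=2e^2d^2j/\nu,\qquad t\mid j^2.
\end{equation}
If moreover $c=0$, then $t\mid\nu$.
\end{lemma}

\begin{proof}
Let $m=E\cdot E^\perp$. From $L\equiv(L\cdot E)\theta_E+(L\cdot E^\perp)\theta_{E^\perp}$ we get $|G|=2(L\cdot E)(L\cdot E^\perp)/m$. By \eqref{eq theta},
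\[
t=m\,\theta_{E^\perp}\cdot E'=m(1-c)(L\cdot E')/(L\cdot E^\perp).
\]
Multiplying gives the first formula. The same identities, applied to $E'$, give
\[
\theta_E\cdot\theta_{E'}=\frac{(1-c)\,|G|}{2(L\cdot E)(L\cdot E')}=\frac{(1-c)^2}t.
\]
Within an orbit, $\fix(r_E)\cdot E'=\nu c$ and $\fix(r_E)\cdot\fix(r_{E'})=j^2/t$ are therefore integers. Finally, the group scheme $E\cap E^\perp$ lies in the kernel of $1-r_E$ on $E$, which has order $\nu$.
\end{proof}

\begin{lemma}\label{lem weight}
We have $w\in\frac12\Z$ if $e=2$, $w\in\frac23\Z$ if $e=3$, and $w=2$ if $e\geq4$.
\end{lemma}

\begin{proof}
Let $E\in O$, let $S\leq G$ be its stabilizer, and let $q:A\to X=A/G_E$ be the quotient. Suppose that $\Gamma$ is an $S$-invariant divisor supported on the branch locus of $q$, of degree $z$ on the fibers of $X\to A/E$. Consider $\sum_{g\in G/S}g(q^*\Gamma)$. It is $G$-invariant, and its multiplicity along each mirror is divisible by the ramification index of $f$. So it is the pullback of a divisor on $\PP^2$. Its class is $ez\sum_{E'\in O}\theta_{E'}\equiv\frac{zw}2L$, and hence $zw\in2\Z$. Since $w\leq3$, it suffices to find $\Gamma$ with $z=4,3,1$ in the three cases.

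If $e\notin\{4,8\}$, take $\Gamma=q_*\fix(r_E)$, for which $z=\nu$. It is $S$-invariant because $\fix(r_E)$ is the fixed scheme of $G_E$.

Let $e\in\{4,8\}$. By Lemma \ref{lem sub}, $X=(E^\perp\times\PP^1)/\Delta$, where $\Delta=E\cap E^\perp$ has order at most $2$ and acts on $\PP^1=E/G_E$ through translations. If $p\neq2$, let $b\in\PP^1$ be the unique branch point of index $2$; it is fixed by $\Delta$. If $p=2$, let $b$ be the unique branch point. Then $\Delta$ is infinitesimal of order at most $2$, and it fixes $b$ because $E\to\PP^1$ is ramified above $b$. In both cases $E^\perp\times\{b\}$ descends to a prime divisor $\Gamma$ with $z=1$. It is characterized by the order of its inertia group, so it is $S$-invariant.
\end{proof}

We represent a root $E$ by the unit vector $u_E=2\pi_E-1$ in the Euclidean space $\mathbb R^5$ of traceless Hermitian operators on $\HH^2$. Then
\[
\langle u_E,u_{E'}\rangle=2c(E,E')-1,\qquad u_{E^\perp}=-u_E,
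\]
and the vectors of each orbit add up to zero by Lemma \ref{lem sum}. The action by conjugation, $\mathrm{Sp}(2)\to\mathrm{SO}(5)$, has kernel $\pm1$. A reflection of order $m$ with root $E$ fixes $u_E$ and turns every vector of $u_E^\perp$ through the angle $2\pi/m$. To see this, write it as $\mathrm{diag}(\zeta,1)$; it multiplies the off-diagonal entry by $\zeta$.

\begin{proposition}\label{prop surfaces}
A smooth irreducible pair of dimension two is of type \textup{(a)}, \textup{(b)} or \textup{(c)}. In type \textup{(c)} there are six roots, all with $e=d=2$. They form three orthogonal pairs, and $c=1/2$ between different pairs.
\end{proposition}

\begin{proof}
{\bf Step 1: an orbit $\{E,E'\}$ with $d=1$ gives type (a).} Here $E'=E^\perp$, and \eqref{eq order} reads $t|G|=2e^2$. Some reflection $s$ exchanges $E$ and $E'$. It has order $2$, since it reverses $u_E$. The group $\langle G_E,s\rangle$ properly contains $G_E\times G_{E'}$. Hence it equals $G$, and $t=1$. By Lemma \ref{lem n roots} we may assume that $G$ fixes the origin. Then $A=E\times sE$ is of type (a).

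\medskip
{\bf Step 2: some orbit $O$ has $e\geq3$.} Fix $E\in O$. We first show that $w=2$, for which we may assume $e=3$. The group $G_E$ acts freely on $O\setminus\{E,E^\perp\}$, so $3\nmid|O|$. The stabilizer of $E$ embeds in $\Lin(E)\times\Lin(E^\perp)$, so $27\nmid|G|$. By Lemma \ref{lem pairs}, $t|G|=6d^2j$, and $j/t$ has no $3$ in its denominator. Hence $3\nmid d$, and Lemma \ref{lem weight} gives $w=2$.

It follows that the other orbits have total weight $1$, and all have $e=2$. If $|O|=2$, Step 1 applies. So assume $|O|=2d>2$. Then $O$ contains distinct non-orthogonal roots, so $\nu>1$ and $e\in\{3,4,8\}$.

Suppose $e\in\{4,8\}$. Then $\nu=2$, so the inner products in $O$ are $0$ or $\pm1$. The involutions in the root groups reverse the vectors orthogonal to their own. Thus $O$ consists of $d$ mutually orthogonal pairs $\pm u$. The element $r_E$ of order $4$ permutes the $d-1$ pairs other than $\pm u_E$ in cycles of length two. So $d$ is odd. On the other hand, \eqref{eq order} with $j=1$ gives $|G|=e^2d^2$. The stabilizer of $E$ then has order $e^2d/2$, and it contains $G_E\times G_{E^\perp}$. So $d$ is even, a contradiction.

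Suppose $e=3$. Some two roots of $O$ have $j\in\{1,2\}$, so \eqref{eq order} shows that $3$ divides $|G|$ exactly once. In particular $E^\perp\notin O$. Let $O'$ be another orbit, of degree $d'$. Any two of its roots satisfy $t|G|=2d'^2j$ with $t\mid j^2$. If $j\in\{1,2,4\}$, the exponent of $3$ in $|G|$ would be even. So $j=3$ always, and all the inner products in $O'$ are $-1/2$. Thus $O'$ consists of three vectors with sum zero. The group $G_E$ fixes only a line in $\mathbb R^5$, so it permutes them cyclically. They are therefore orthogonal to $u_E$. The corresponding involutions send $u_E$ to $-u_E$, so $E^\perp\in O$. This is a contradiction.

\medskip
{\bf Step 3: every root has $e=2$.} The reflection with root $E$ acts on $\mathbb R^5$ as the negative of the real reflection along $u_E$. The angle between two of our vectors is then a rational multiple of $\pi$ with rational cosine. So the inner products lie in $\{0,\pm\frac12,\pm1\}$, and $\Phi=\{\pm u_E\}$ is a simply laced root system of rank between $2$ and $5$. Let $W$ be its Weyl group. The image of $G$ in $\mathrm{SO}(5)$ is $\{\det(\sigma)\sigma\mid\sigma\in W\}$.

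Suppose $\Phi=A_2$. Then $|G|$ divides $12$, and each orbit is one of the two equilateral triangles in $\Phi$. If there is one orbit, then $d=1$ and Lemma \ref{lem type b} applies. If there are two, both have $d=2$. Then \eqref{eq order} gives $t|G|=24$ with $t$ odd, which is impossible.

Otherwise every vector of $\Phi$ is orthogonal to another one. So all of them come from roots, and the orbits are the irreducible components of $\Phi$. Also, $G$ contains an element with linear part $-1$. Hence $|G|=|W|$ if $W$ contains $-\mathrm{id}_{\mathbb R^5}$, and $|G|=2|W|$ if not.

Suppose that no component is $A_1$. Each orbit then has two roots with $j=1$, so $|G|=2d^2$. Thus all the degrees are equal and $|\Phi|=3d$. As $3$ divides $|G|$, we get $9\mid|\Phi|$. The possible systems
\[
A_3,\quad A_4,\quad A_5,\quad D_4,\quad D_5,\quad 2A_2,\quad A_2+A_3
\]
have $12,20,30,24,40,12,18$ vectors. Only the last remains, and it gives $|G|=72<|W|$, a contradiction.

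So some component is $A_1$. Its degree divides $4$ by Lemma \ref{lem weight}, and $t|G|=8d^2$. Hence $G$ is a $2$-group and $\Phi=mA_1$. The degrees $d_1,\dots,d_m$ of the orbits divide $4$ and satisfy $\sum1/d_i=3/2$. By Step 1 we may assume that none is $1$. The remaining possibilities are
\[
(2,2,2)\ \text{ with }|G|=16,\qquad(2,2,4,4)\ \text{ or }\ (2,4,4,4,4)\ \text{ with }|G|=32.
\]
Let $r_i$ be a reflection whose root $E_i$ lies in the $i$-th orbit. The linear parts of the $r_i$ anticommute. So $r_2r_3$ induces an automorphism of order $4$ of $E_1$. If $m\geq4$, then $r_2r_3$ and $r_3r_4$ generate a group $Q_8\subset\Lin(E_1)$, which forces $p=2$.

\medskip
{\bf Step 4: these cases do not occur if $p=2$.} In this case $E_1$ is supersingular, so $A$ and its dual have no points of order $2$. The central element with linear part $-1$ has a unique fixed point. We take it as origin; it is fixed by $G$.

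Choose two orbits of degree $|G|/8$, and let $D$ and $D'$ be the corresponding divisors $E_i+E_i^\perp$. They are $G$-invariant and $L\cdot D=L\cdot D'=|G|/2$, so $D\equiv D'\equiv L/2$. The class of $D-D'$ in $\mathrm{Pic}^0(A)$ is invariant under $-1$, hence trivial. A function with divisor $D-D'$ is $G$-invariant, because a $2$-group has no nontrivial homomorphism to $k^*$. Therefore $D$ is the pullback of a divisor on $\PP^2$, which contradicts $D\equiv L/2$.

\medskip
{\bf Step 5: the case $(2,2,2)$ with $p\neq2$.} The element $z=r_1r_2r_3$ is central and $z_\lin^2=-1$, so $z$ has a fixed point. The stabilizer of this point contains $z$ and is generated by reflections. In $G/\langle z^2\rangle\simeq\mathbb F_2^3$, the reflections map to the three basis vectors and $z$ maps to their sum. So the stabilizer is $G$, and we take this point as origin.

Lemma \ref{lem pairs} gives $E_1\cdot E_2=1$, so $A=E_1\times E_2$. The element $z$ acts on both factors as an automorphism $i$ of order $4$. The map $r_1-1:E_2\to E_1$ commutes with $i$ and has degree $\fix(r_1)\cdot E_2=2$. Its kernel is thus $\ker(1+i)$. We may identify $E_2$ with $E_1$, compatibly with $i$, so that this map is $1+i$. Its composite with $r_2-1:E_1\to E_2$ is multiplication by $4c=2$. So the latter map is $1-i$, and the pair is of type (c).
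\end{proof}

\section{Proofs of Theorems \ref{thm class} and \ref{thm fixed}}\label{sec higher}

We now assume $n\geq3$. Let $B$ be an abelian subvariety generated by roots, and call it irreducible if $(B,W_B)$ is. In that case $L|_B$ comes from the projective space $B/W_B$. So the angles in the pair $(B,W_B)$ are those of $A$, and its degrees $d_E^B$ are proportional to the $d_E$.

A \emph{plane} is a surface generated by two roots. A reducible plane contains exactly two roots, which are orthogonal. The irreducible planes are described by Proposition \ref{prop surfaces}.

\begin{lemma}\label{lem type a}
Suppose that some orbit $O$ consists of pairwise orthogonal roots. Suppose also that every irreducible plane generated by two of them is of type \textup{(a)}, with these two as axes. Then $(A,G)$ is of type \textup{(a)}.
\end{lemma}

\begin{proof}
By Lemma \ref{lem sum}, $O=\{E_1,\dots,E_n\}$. A reflection whose root is not in $O$ sends some $E_i$ to a different $E_j$. Its root lies in $E_i+E_j$, so it induces a transposition of $O$. A transitive group generated by transpositions is the full symmetric group. So all the planes $E_i+E_j$ are conjugate, and they are of type (a).

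Choose reflections $s_i$ exchanging $E_i$ and $E_{i+1}$, and put $K=G_{E_1}$. By the description of type (a), the group $\langle K,s_1,\dots,s_{n-1}\rangle$ contains all the reflections, so it is $G$. By Lemma \ref{lem n roots} we may assume that $G$ fixes the origin. Identifying the $E_i$ by means of the $s_i$, we obtain an equivariant isogeny $E^n\to A$ from the pair of type (a).

Its kernel $\Delta$ meets each coordinate plane trivially, as a scheme. Hence $(1-g)\Delta=0$ for each of our generators $g$. So $\Delta$ lies in the fixed scheme of $G$ on $E^n$, which is isomorphic to $E^K$ and has order at most $4$. But $|\Delta|$ is the degree of a map $\PP^n\to\PP^n$, so it is an $n$-th power. Thus $\Delta=0$.
\end{proof}

\begin{proposition}\label{prop higher}
A smooth irreducible pair of dimension $n\geq3$ is of type \textup{(a)} or \textup{(b)}.
\end{proposition}

\begin{proof}
In an irreducible plane, a root with $e\geq3$ is an axis of type (a). So if there is such a root, Lemma \ref{lem type a} applies to its orbit. We may thus assume that $e=2$ for all roots. Then $c\in\{0,\frac14,\frac12\}$ for distinct roots, and $c\in\{0,\frac12\}$ if their degrees differ.

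We will need a count for $n=3$. Fix a root $E$ of degree $d$. Let $a$ and $b$ be the numbers of irreducible planes $B\supset E$ with $d_E^B=1$ and $d_E^B=2$ respectively. Let $\rho=\sum d/d_{E'}$, summed over the roots $E'$ such that $E+E'$ is a reducible plane. Group the terms of \eqref{eq traces} by planes through $E$, and use \eqref{eq traces} in each irreducible plane. This gives $6d=1+2a+5b+\rho$ and $2d=1+\frac a2+2b$, that is,
\begin{equation}\label{eq count}
4d=2+a+4b,\qquad2d=3+3b-\rho.
\end{equation}

\medskip
{\bf Step 1: no plane is of type (c).} Such a plane $B$ lies in an irreducible threefold, so we may assume $n=3$.

Suppose that some root has a degree different from that of the roots in $B$. Since its orbit generates $A$, we may choose such a root $E'$ not orthogonal to $B$. Project a unit vector of $E'$ to $B$. The squared length of the projection lies strictly between $0$ and $1$. It is the sum of the values $c(E',\cdot)\in\{0,\frac12\}$ on each of the three orthogonal pairs in $B$. So $E'$ is orthogonal to one root of each pair, and hence to $B$, which is absurd.

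Thus all degrees equal $d$. There are $6d$ roots, and no plane is of type (a). For a root $E\subset B$ we have $b\geq1$. The sum $b+\rho$ is the number of roots in the surface $E^\perp$, so it is $1,2,3$ or $6$, and it is odd by \eqref{eq count}. If it is $1$, then $d=3$. If it is $3$, then $E^\perp$ is of type (b). Its group fixes $E$ and permutes its three roots transitively, so $b=3$ and $d=6$. The number of roots is therefore $18$ or $36$.

Now let $W_B$, of order $16$, act on the roots that are neither contained in $B$ nor equal to $B^\perp$. The stabilizer of such a root fixes a nonzero vector of the plane, so it has order at most $2$. Hence the number of roots is $6$ or $7$ modulo $8$, a contradiction.

\medskip
{\bf Step 2: the degrees are not all equal.} Let $E$ have minimal degree. Some root of larger degree is not orthogonal to $E$. So $E$ is an axis of a plane $B'$ of type (a); let $E_2$ be the other axis.

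Suppose that a root $E_1\neq E$ of minimal degree is not orthogonal to $E$. Then $B=E+E_1$ is of type (b). We work in the irreducible threefold $B+B'$. By minimality $b=0$, so \eqref{eq count} gives $d=1$ and $a=2$. Thus $B$ and $B'$ are the only irreducible planes through $E$ in this threefold.

The reflection with root $E_2$ preserves $E$ and $B'$, hence also $B$. By \eqref{eq stable}, $E_2$ is orthogonal to $B$. A root $E'\subset B'$ other than the axes then has $c(E',E_1)=\frac12\cdot\frac14$, which is impossible.

So the roots of minimal degree are pairwise orthogonal. Lemma \ref{lem type a} applies to the orbit of $E$.

\medskip
{\bf Step 3: all degrees equal $d$.} Every irreducible plane is now of type (b). By induction on $n$, so is every proper irreducible subvariety of dimension at least two. By \eqref{eq traces} there are $dn(n+1)/2$ roots, and each lies in $(n+1)d-2$ irreducible planes. The number of roots orthogonal to a given one is therefore
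\[
o=3+\tfrac12d(n+1)(n-4).
\]

We claim that $d=1$. For $n=3$ this follows from $o\geq0$. For $n=4$ we have $o=3$. Fix an irreducible plane. Any root outside it is orthogonal to one of its three roots, as one sees in the root system $A_3$. So $10d\leq3+3o=12$.

For $n\geq5$, the roots orthogonal to a given one form mutually orthogonal systems of type $A$, of total rank at most $n-1$. So $o\leq n(n-1)/2$, and for $n=5$ either $o=10$ or $o\leq7$. For $n=5$ we have $o=3+3d$, so $d=1$. For $n\geq6$, the assumption $d\geq2$ would give $o\geq n^2-3n-1>n(n-1)/2$. This proves the claim.

Choose an irreducible $B$ of dimension $n-1$. Then $W_B=S_n=\langle s_1,\dots,s_{n-1}\rangle$ acts on the corresponding subspace $\{x\in\HH^n\mid\sum x_i=0\}$ of $V$. Exactly $n$ roots lie outside $B$. Let $E'$ be one that is not orthogonal to $B$, and let $x\neq0$ be the projection to this subspace of a vector spanning $E'$. The stabilizers of $E'$ and $x$ in $S_n$ coincide, so $x$ has at most $n$ rearrangements. Hence $n-1$ of its coordinates are equal, and the orbit of $E'$ consists of all the roots outside $B$.

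We may assume $x_1=\dots=x_{n-1}\neq x_n$. Let $s_n$ be the reflection with root $E'$. Then $s_1,\dots,s_n$ generate $G$ and satisfy the hypotheses of Lemma \ref{lem type b}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm class}]
The implication (1)$\Rightarrow$(3) follows from Lemma \ref{lem n roots} if $n=1$, and from Propositions \ref{prop surfaces} and \ref{prop higher} otherwise. We checked (3)$\Rightarrow$(1) in Section \ref{sec degrees}, and (1)$\Rightarrow$(2) is Proposition \ref{prop Pn}.

If $A/G\simeq\PP^n$, the variety $M$ of Theorem \ref{thm fibration} is a point, since it contains no rational curve. So $A=P$ and $G=F$, and there is a single factor in Proposition \ref{prop product}. This gives (2)$\Rightarrow$(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm fixed}(2)]
By Theorem \ref{thm class}, each factor $(A_i,F_i)$ in Proposition \ref{prop product} has a fixed point. The sum of these points lies in $P\subset A$ and is fixed by $F$.
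\end{proof}

\section{Examples in positive characteristic}\label{sec examples}

We first show that \'etale covers do not suffice in Theorem \ref{thm fibration}, in contrast with \cite{DHP}.

\begin{example}
Let $p>0$ and let $Y=E^p/S_p$ for an elliptic curve $E$. The sum map $Y\to E$ is a $\PP^{p-1}$-bundle. Suppose that a product of an abelian variety $B$ and projective spaces is an \'etale cover of $Y$. This cover is a $\PP^{p-1}$-bundle over an \'etale cover of $E$. So it is $B\times\PP^{p-1}$, and $B\to E$ is \'etale.

The images of the curves $B\times\{x\}$ cover $Y$ and have degree zero against $K_Y$. A curve in $E^p$ of degree zero against the ramification divisor is a translate of the diagonal. A general such translate is birational to its image in $Y$, and it maps to $E$ by multiplication by $p$, up to translation. So $B\to E$ is inseparable, a contradiction.
\end{example}

For Theorem \ref{thm quadric}, we start from the classical purely inseparable map from $\PP^n$ to a quadric in characteristic two. We then twist it by an infinitesimal torsor.

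\begin{proof}[Proof of Theorem \ref{thm quadric}]
Let $q(v)=v_1v_2+\dots+v_{n-2}v_{n-1}$, with polar form $\beta$. Give $U=k^{n+1}$ the coordinates $(x,v_1,\dots,v_{n-1},y)$. The formula
\[
\psi(x:v:y)=(x^2:v_1^2:\dots:v_{n-1}^2:y^2:xy+q(v))
\]
defines a finite morphism from $\PP^n$ onto the smooth quadric $Q=\{Z^2=XY+q(V)\}$. The group scheme $H=\alpha_2^{n-1}$ acts linearly on $U$ by
\[
a\cdot(x,v,y)=(x,\ v+xa,\ y+\beta(v,a)+xq(a)).
\]
This action fixes $xy+q(v)$ and the squares of the coordinates, so $\psi$ is $H$-invariant.

On the chart $x=1$, use the coordinates $v$ and $z=y+q(v)$. Then $H$ translates $v$ and fixes $z$, while $\psi$ is $(v,z)\mapsto(v_1^2,\dots,v_{n-1}^2,z)$. So $\psi$ is an $H$-torsor over the chart $X=1$ of $Q$.

Write $E$ as $\eta^2+\eta=\xi^3$. The vector field $d/d\xi$ is invariant and has square zero. It generates the Frobenius kernel $\alpha_2\subset E$, which therefore acts by $\xi\mapsto\xi+a$. Let $H$ act by translations on the first $n-1$ factors of $A'=E^n$. Since $E$ is defined over $\mathbb F_2$, the quotient $A=A'/H$ is isomorphic to $E^n$.

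The equivariant bundle $U\otimes\OO_{A'}$ descends to a vector bundle $\mathcal U$ of rank $n+1$ on $A$. Let $\mathcal N$ be an ample line bundle on $A$. A nowhere vanishing section of $\mathcal U\otimes\mathcal N$ gives an $H$-equivariant morphism $s:A'\to\PP^n$. It is finite, because $s^*\OO(1)$ is the pullback of $\mathcal N$. So $\psi\circ s$ descends to a finite surjection $f:A\to Q$.

Fix a point $w\in(E\setminus\{0\})^n$, with image $\bar w\in A$. The formulas
\[
x=1,\qquad v_i=\xi_i,\qquad z=\xi_n
\]
define a section of $\mathcal U$ near $\bar w$, and the associated map to $\PP^n$ is \'etale at $w$. Take $\mathcal N$ so ample that $\mathcal U\otimes\mathcal N$ is globally generated and its sections realize all first-order jets at $\bar w$. A general section then gives a map which is \'etale at $w$ and sends $w$ into the chart $x=1$. Moreover, it vanishes nowhere, since the rank of $\mathcal U$ exceeds $\dim A$.

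Over the chart $X=1$, the map $s$ is a morphism of $H$-torsors covering $f$. It is therefore the base change of $f$ by the faithfully flat map $\psi$. Hence $f$ is \'etale at $\bar w$, and in particular separable.
\end{proof}

The quadric $Q$ is a Fano variety of Picard number one different from $\PP^n$. So it has no fibration of the kind given by Theorem \ref{thm fibration}.

\end{document}
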